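\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Horseshoes of loss spikes for the Adam optimizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Adam with its default hyperparameters is chaotic on the loss $\theta^2/2$. The gaps between loss spikes can be any sequence of large integers, so the topological entropy is positive and all large periods occur. Chaos persists with bias correction and the usual initialization.

We also show that the same dynamics occurs near almost every nondegenerate minimum of a smooth loss, in any dimension, when the learning rate $\eta$ and the ratio $\varepsilon/\eta$ are small. The proofs are not computer-assisted.
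\end{abstract}

\maketitle

\section{Introduction}

For a loss $f:\R^d\to\R$, the Adam algorithm \cite{KB} with a constant learning rate $\eta>0$ is the recursion
\begin{equation}\label{eq:adam}
\begin{gathered}
m_{k+1}=\beta_1m_k+(1-\beta_1)\nabla f(\theta_k),\qquad
v_{k+1}=\beta_2v_k+(1-\beta_2)\nabla f(\theta_k)^2,\\
\theta_{k+1}=\theta_k-\eta\,\frac{m_{k+1}}{\sqrt{v_{k+1}}+\varepsilon}.
\end{gathered}
\end{equation}
It defines a map $F$ of the states $(\theta,m,v)$ with $v\ge0$. In the \emph{bias-corrected} algorithm one starts from $m_0=v_0=0$, and divides $m_{k+1}$ and $v_{k+1}$ in the last formula by $1-\beta_1^{k+1}$ and $1-\beta_2^{k+1}$. The default values are $\eta=10^{-3}$, $\beta_1=0.9$, $\beta_2=0.999$ and $\varepsilon=10^{-8}$.

Is this algorithm chaotic, even with exact gradients and a convex quadratic loss? For gradient descent chaos has been proved in several settings \cite{KT,CBGA,LM}, but it needs a non-quadratic loss. Adam is nonlinear by itself, and its loss curves show recurrent spikes \cite{MWE,Bai}.

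Bock and Wei\ss\ \cite{BW} proved that there are orbits of period two on quadratics. They observed chaos numerically, and noted that their method seems unable to reach period three. Fong and Yang \cite{FY} analysed the feedback which drives Adam to the edge of stability. They also found orbits of period four for some $\beta_2\le\beta_1^2$, and orbits which keep approaching the minimizer although the frozen linear map is unstable. For RMSProp ($\beta_1=0$), Loh, Mireles James, Xu and Tao \cite{Loh} constructed trapping regions and orbits of period two, computed chaotic attractors, and asked how often chaos occurs. We know of no earlier proof of chaos for Adam.

\begin{definition}
A compact set $N$ of states is a \emph{spike box} if it has a neighbourhood $U$, and there is an integer $n_0$, with the following property. For every sequence $(n_j)_{j\in\mathbb Z}$ of integers $n_j\ge n_0$, some full orbit of $F$ visits $N$ at times separated by the gaps $n_j$ and is outside $U$ at all other times. The orbit can be chosen periodic if the sequence is periodic.
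\end{definition}

A spike box gives orbits of every least period $n\ge n_0$. For our boxes, the orbits with gaps in $\{n_0,n_0+1\}$ have a compact closure on which $F$ is continuous. Recording the visits to $N$ shows that the topological entropy on this set is at least $\log2/(n_0+1)$.

\begin{theorem}\label{th:default}
Let $f(\theta)=\lambda\theta^2/2$ with $\lambda>0$. Let $\beta_1=0.9$, $0.999\le\beta_2<1$ and $0\le\varepsilon\le10^{-5}\lambda\eta$.
\begin{enumerate}
\item[(a)] $F$ has a spike box $N$.
\item[(b)] Let $\varepsilon>0$, and let $(n_j)_{j\ge1}$ be a bounded sequence of integers $n_j\ge n_0$. Then for some $\theta_0$ the bias-corrected algorithm started at $(\theta_0,0,0)$ visits $N$ with exactly the gaps $n_j$.
\end{enumerate}
\end{theorem}

The default values satisfy these assumptions for every $\lambda\ge1$. On the orbits that we construct, the loss grows by a factor of at least $10^4$ in each step which enters $N$.

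\begin{theorem}\label{th:all}
For every $\beta_1\in(0,1)$ there are $b_0<1$ and $e_0>0$ such that \textup{(a)} and \textup{(b)} hold whenever $b_0\le\beta_2<1$ and $0\le\varepsilon\le e_0\lambda\eta$.
\end{theorem}

\begin{theorem}\label{th:many}
Let $(\beta_1,\beta_2)$ be as in Theorem~\ref{th:default} or~\ref{th:all}, and let $d\ge1$.
\begin{enumerate}
\item[(a)] If $\varepsilon=0$, then $F$ has a spike box for every positive definite quadratic loss on $\R^d$ and every $\eta>0$.
\item[(b)] Almost every positive definite matrix $H$ has the following property. If $f\in C^2(\R^d)$ has a critical point with Hessian $H$, then $F$ has a spike box near it whenever $\eta$ and $\varepsilon/\eta$ are small enough.
\end{enumerate}
\end{theorem}

The geometry is as follows. After a spike the momentum oscillates and dies out. Meanwhile $v$ decays, until the minimizer becomes unstable. A long stay near the minimizer erases $m$ and $v$, so the return map to $N$ is close to a map of the position alone. Spikes of different sizes are followed by different numbers of oscillations. This forces the return map to stretch $N$ across itself, for every large return time.

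The orbits obtained in this way are exceptional, and we do not claim that chaos occurs for a set of initial data of positive measure. The explicit range in Theorem~\ref{th:default} does not include $\beta_2=0.99$ or $0.95$.

Section~\ref{sec:cov} introduces covering relations, and Section~\ref{sec:scalar} the scalar equations. In Section~\ref{sec:cap} we study an auxiliary recursion in which $v$ is capped. Section~\ref{sec:main} contains a criterion for a spike box, which is verified in Section~\ref{sec:app}. Section~\ref{sec:many} proves Theorem~\ref{th:many}.

\subsection*{Notation}
\begin{itemize}
\item $a=\beta_1$, $b=\beta_2$, $r=\sqrt a$, $h_\pm=(1\pm r)^2$ and $A=\eta(1-a)/\sqrt{1-b}$.
\item Operations on vectors are coordinatewise, $|\cdot|$ is the maximum norm, and $\one=(1,\dots,1)$.
\end{itemize}

\section{Covering relations}\label{sec:cov}

The next definition is an implicit form of the covering relations of \cite{ZG}. For $d=1$ it is a variant of the horizontal covering used in \cite{Z,GZ} to transfer arguments from interval maps to higher dimensions. Lemma~\ref{lem:itin} is the usual itinerary lemma for such relations.

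\begin{definition}
Let $N=B\times W$ be a product of closed boxes with $B\subset\R^d$, and fix a neighbourhood $U$ of $N$. We write $N\overset{n}{\Longrightarrow}N$ if there are continuous maps $\Psi_n:N\times B\to\R^d$ and $\Omega_n:N\times B\to W$ such that:
\begin{enumerate}
\item if $\Psi_n(z,y)=0$, then $F^n(z)=(y,\Omega_n(z,y))$ and $F^k(z)\notin U$ for $0<k<n$;
\item $\Psi_n(x,w,y)\ne0$ for $x\in\partial B$, and $\deg(\Psi_n(\cdot,w,y),B,0)\ne0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:itin}
If $N\overset{n}{\Longrightarrow}N$ for all $n\ge n_0$, then $N$ is a spike box. If $d=1$, then every path in $N$ joining the two faces in $\partial B\times W$ contains a point with any prescribed future gaps $n_j\ge n_0$.
\end{lemma}

\begin{proof}
For a cyclic word $n_1,\dots,n_J$ consider the following equations on $N^J$:
\[
\Psi_{n_j}(x_j,w_j,x_{j+1})=0,\qquad w_{j+1}=\Omega_{n_j}(x_j,w_j,x_{j+1}).
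\]
Move the arguments $w_j,x_{j+1}$ of $\Psi_{n_j}$, and the value of $\Omega_{n_j}$, linearly to the centres of their boxes. Once the deformation has started there is no solution on the boundary. It ends at a product map of nonzero degree, so the original equations have a solution.

For a path $\gamma$ put $(x_1,w_1)=\gamma(t)$, fix $x_{J+1}\in B$, and drop the equation for $w_{J+1}$. The same argument applies, since $\Psi_{n_1}$ has opposite signs at the ends of $\gamma$. Infinite sequences follow by compactness.
\end{proof}

The proof is unchanged if the maps $\Psi,\Omega$ also depend on $j$.

\section{The scalar equations}\label{sec:scalar}

For $f=\lambda\theta^2/2$ substitute $\theta=Ax$, $m=(1-a)\lambda AM$ and $v=(1-b)\lambda^2A^2V$. With $e=\varepsilon/((1-a)\lambda\eta)$, the recursion \eqref{eq:adam} becomes
\begin{equation}\label{eq:scalar}
\begin{gathered}
M_{k+1}=aM_k+x_k,\qquad V_{k+1}=bV_k+x_k^2,\\
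x_{k+1}=x_k-h_{k+1}M_{k+1},\qquad h_k=\frac1{\sqrt{V_k}+e}.
\end{gathered}
\end{equation}
Note that $h_{k+1}\le h_k/\sqrt b$. Eliminating $x$ gives
\begin{equation}\label{eq:jacobi}
M_{k+1}+aM_{k-1}=(1+a-h_k)M_k\qquad(k\ge1).
\end{equation}
We use the energy
\begin{equation}\label{eq:E}
\begin{aligned}
E_k&=M_{k+1}^2-(1+a-h_k)M_kM_{k+1}+aM_k^2\\
&=x_k^2+(h_k-1+a)x_kM_k+ah_kM_k^2\\
&=x_{k-1}^2-(h_k+1-a)x_{k-1}M_k+h_kM_k^2 .
\end{aligned}
\end{equation}
A Lyapunov function adapted to the current step size is also used in \cite{FY}. The next two lemmas hold for any positive sequence $h_k$. For $h_-<h_k<h_+$ put
\[
E_k^+=\frac{E_k}{h_+-h_k},\qquad E_k^-=\frac{E_k}{h_k-h_-},\qquad
\chi_k=\max\Bigl\{1,\frac{(h_{k+1}-h_-)(h_+-h_k)}{(h_k-h_-)(h_+-h_{k+1})}\Bigr\}.
\]

\begin{lemma}\label{lem:energy}
If $h_-<h_k<h_+$, then
\[
x_k^2\le\frac{4ah_kE_k^+}{h_k-h_-},\qquad M_k^2\le\frac{4E_k^+}{h_k-h_-},\qquad (M_{k+1}+rM_k)^2\le4rE_k^- .
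\]
If also $h_-<h_{k+1}<h_+$, then $E^+_{k+1}\le a\chi_kE_k^+$ and $E^-_{k+1}\ge aE_k^-/\chi_k$. If moreover $h_{k+1}\ge h_k$, then $E^-_{k+1}\le aE_k^-$.
\end{lemma}

\begin{proof}
The first two bounds follow from the second line of \eqref{eq:E}, because $4ah-(h-1+a)^2=(h-h_-)(h_+-h)$. Next,
\[
\begin{aligned}
E_k&=(M_{k+1}-rM_k)^2+(h_k-h_-)M_kM_{k+1}\\
&=(M_{k+1}+rM_k)^2-(h_+-h_k)M_kM_{k+1}.
\end{aligned}
\]
Since $h_k-h_-<4r$, this gives the third bound. It also gives $-E_k^+\le M_kM_{k+1}\le E_k^-$. Insert these inequalities into the identity
\[
E_{k+1}=a\bigl(E_k+(h_{k+1}-h_k)M_kM_{k+1}\bigr),
\]
which follows from \eqref{eq:jacobi}, to get the remaining claims.
\end{proof}

\begin{lemma}\label{lem:virial}
For $s\in\R$ put $c=(1+a)(a+s)/(2a)$ and
\[
w(h)=\tfrac12h^2-(1-s)h+(1-a)^2c,\qquad
\Gamma_k=-\tfrac12x_k^2+sx_kM_k+\tfrac12a(1-a)(a+s)M_k^2 .
\]
Then $c\,x_k^2=E_{k+1}+w(h_{k+1})M_{k+1}^2+\Gamma_{k+1}-\Gamma_k$.
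\end{lemma}

\begin{proof}
Substitute $M_k=(M_{k+1}-x_k)/a$ and $x_{k+1}=x_k-h_{k+1}M_{k+1}$, and use the last line of \eqref{eq:E}. The coefficients of $x_k^2$, $x_kM_{k+1}$ and $M_{k+1}^2$ on the two sides agree.
\end{proof}

\section{Capped orbits}\label{sec:cap}

Let $0<a<b<1$, $0<x_-<x_+<1$ and $\tau>0$. In the coordinates $(x,M,V)$ put
\[
N=[x_-,x_+]\times[-\tau,\tau]\times[0,\tau^2],\qquad U=\{|x|>\tau,\ V<2\tau^2\}.
\]
Let $\sigma=\tau+e$ and $\omega=\sigma/(1-3\sigma)$. In this section we assume that for some integer $T$:
\begin{enumerate}
\item[(H0)] $\sigma\le0.01$, \ $\tau_1:=(1+3\sigma)\sigma x_+<\tau$, \ and \ $b^Tx_-^2\ge4\tau^2$.
\item[(H1)] Every orbit starting in $N$ satisfies $h_-<h_T<h_+$ and
\[
Q:=\frac{E_T^+}{h_T-h_-}\le2^{-10}(1-b)(1-a/b)^3\,V_T .
\]
\end{enumerate}

\begin{definition}
Let $b'=(1+b)/2$. The \emph{capped orbit} of $z\in N$ is given by \eqref{eq:scalar}, except that for $k\ge T$
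\[
V_{k+1}=\min\bigl\{bV_k+x_k^2,\ \max(b'V_k,\tau^2)\bigr\}.
\]
We call the cap \emph{idle} when the first term is strictly the smaller one.
\end{definition}

Capped orbits depend continuously on $z$. They satisfy \eqref{eq:jacobi} and $V_{k+1}\ge bV_k$. After time $T$ the sequence $V_k$ decreases geometrically until it is at most $\tau^2$, and then it stays at most $\tau^2$. So there is $T_1$, independent of $z$, with $h_k\ge1/\sigma$ for $k\ge T_1$.

Let $K=K(z)\le T_1$ be the first time after $T$ with $h_K\ge h_+$. Then $h_k$ increases on $[T,K]$, and $h_k\ge h_+$ for $k\ge K$. The sequence $\psi_k=(-r)^{1-k}M_k$ solves
\begin{equation}\label{eq:psi}
\psi_{k+1}-2\psi_k+\psi_{k-1}=\kappa_k\psi_k,\qquad\kappa_k=(h_k-h_+)/r .
\end{equation}

Put $q_j=8(j+1)r^j\sqrt Q$. Since $\sum(j+1)^2t^j\le2(1-t)^{-3}$ for $0<t<1$, (H1) gives
\begin{equation}\label{eq:q}
\sum_{j\ge0}b^{-j}q_j^2\le(1-b)V_T/8 .
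\end{equation}

\begin{lemma}\label{lem:split}
For $n>T_1$ a capped orbit splits on $[T,n]$ as $M=M^s+M^u$, where $M^u_k=0$ for $k\le K$, $M^u_n=M_n$, and
\[
|M^s_{T+j}|\le(4j+2)r^j\sqrt Q,\qquad
|M^u_k|\le\begin{cases}\omega|M^u_{k+1}|,&k\ge T_1,\\ r^{-1}|M^u_{k+1}|,&k<T_1.\end{cases}
\]
Consequently $x_k=M_{k+1}-aM_k$ splits as $x_k^s+x_k^u$ with $|x^s_{T+j}|\le q_j$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:energy} gives $|M_T|\le2\sqrt Q$, and $E_k^-\le a^{k-T}E_T^-\le4rQa^{k-T}$ for $T\le k<K$. Hence $|M_{k+1}+rM_k|\le4r^{k+1-T}\sqrt Q$ for these $k$. This proves the first bound up to time $K$.

For $k\ge K$ we have $\kappa_k\ge0$, so the modulus of any solution of \eqref{eq:psi} is convex there. Let $\psi^u$ be the solution on $[K,n]$ with $\psi^u_K=0$ and $\psi^u_n=\psi_n$. By convexity $|\psi_k-\psi_k^u|\le|\psi_K|$, which extends the first bound to $[K,n]$.

Finally, $\psi^u$ has constant sign and nondecreasing modulus, so $|\psi^u_{k+1}|\ge(1+\kappa_k)|\psi_k^u|$. This means $|M^u_{k+1}|\ge(h_k-h_++r)|M_k^u|$, and $h_+-r<3$.
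\end{proof}

The next lemma shows that the capped orbits which matter are true orbits.

\begin{lemma}\label{lem:true}
Let $n$ be large, and suppose that the capped orbit of $z\in N$ has $|x_n|\le x_+$. Then the cap is idle up to time $n$, $|M_n|<\tau$, $V_n<\tau^2$ and $|x_{n-1}|<\tau$. For $0<k<n$, either $V_k>2\tau^2$ or $|x_k|<\tau$.

Moreover, for each fixed $k\ge T$ and all large $n$, such orbits satisfy $x_k^2\le(1-b)V_k/4$.
\end{lemma}

\begin{proof}
All terms $o(1)$ refer to $n\to\infty$ and are uniform in $z$. We have $M_n=(x_{n-1}-x_n)/h_n$, and $|x_{n-1}|\le(1+\omega)|M_n|+o(1)$ by Lemma~\ref{lem:split}. Hence
\begin{equation}\label{eq:end}
\begin{gathered}
|M_n|\le\frac{\sigma x_+}{1-\sigma(1+\omega)}+o(1)\le\tau_1+o(1),\\
\Bigl(\sum_{k<n}(x_k^u)^2\Bigr)^{1/2}\le\frac{|M_n|}{1-\omega}+o(1)\le\tau_1+o(1).
\end{gathered}
\end{equation}
For fixed $k$ we get $x_k^u=o(1)$. By \eqref{eq:q}, $(x_k^s)^2\le(1-b)V_k/8$. This proves the last assertion.

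Let $\tilde V_k=b^{k-T}V_T+\sum_{j=T}^{k-1}b^{k-1-j}x_j^2$, so that $bV_k+x_k^2\le\tilde V_{k+1}$. By \eqref{eq:q}, \eqref{eq:end} and Minkowski's inequality,
\[
\tilde V_k^{1/2}\le(b^{k-T-1}V_T)^{1/2}+\tau_1+o(1).
\]
So there is a fixed $T_2$ such that $\tilde V_k<\tau^2$ for $T_2\le k\le n$ and large $n$. For $T_2\le k<n$ the cap is therefore idle and $|x_k|<\tau$. For $T\le k<T_2$ the bound $x_k^2\le(1-b)V_k/4$ makes the cap idle, and it gives $|x_k|<\tau$ if $V_k\le2\tau^2$. For $1\le k\le T$ we have $V_k\ge b^Tx_-^2\ge4\tau^2$.
\end{proof}

\section{The main criterion}\label{sec:main}

\begin{theorem}\label{th:crit}
Assume \textup{(H0)}, \textup{(H1)} and the following condition.
\begin{enumerate}
\item[(H2)] There are $L\in[15,T]$ and a labelling $\Sigma,\Sigma'$ of the faces $\{x=x_\pm\}$ of $N$ such that, for all $z\in\Sigma$ and $z'\in\Sigma'$,
\[
h_k(z)\le1+a\quad(2\le k\le L),\qquad V_L(z)\ge b^{-T-1}V_T(z').
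\]
\end{enumerate}
Then assertions \textup{(a)} and \textup{(b)} of Theorem~\ref{th:default} hold for $N$.
\end{theorem}

\begin{proof}
\emph{Counting oscillations.} For a capped orbit extend $\psi$ linearly between the integers. Since $\psi_1=M_1>0$, its zeros are isolated. Put $T_3=T_1+L$. Let $\Theta:N\to\R$ be the Pr\"ufer angle at time $T_3$. This is the continuous function for which $(\psi_{T_3},\psi_{T_3+1}-\psi_{T_3})$ is a positive multiple of $(\sin\Theta,\cos\Theta)$ and $\lfloor\Theta/\pi\rfloor$ is the number of zeros in $(1,T_3]$.

We use Sturm's comparison theorem for \eqref{eq:psi} (see \cite[Chapter~4]{Te}) in the following form. If the coefficients $\kappa_k$ are lowered on an interval, then any nonzero solution of the new equation has at most one zero fewer there than any nonzero solution of the old one.

Take $z\in\Sigma$ and $z'\in\Sigma'$, and let $K'=K(z')$. For $k\le K'$ we have $V_k(z')\le b^{k-T-1}V_T(z')$. For $k\le T$ this holds because $b^{-k}V_k$ is nondecreasing, and for $k>T$ it follows from Lemma~\ref{lem:split} and \eqref{eq:q}. By (H2),
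\[
V_{k+L}(z)\ge b^kV_L(z)\ge V_k(z')\qquad(1\le k\le K').
\]
So $\psi(z)$ has at most one zero fewer on $[1+L,K'+L]$ than $\psi(z')$ has on $[1,K']$. By convexity $\psi(z')$ has at most one further zero.

If $h_k\le1+a$, then $\psi_{k-1},\psi_k,\psi_{k+1}$ cannot all have the same strict sign. Hence $\psi(z)$ also vanishes in each of the five intervals $[1,3],[4,6],\dots,[13,15]$. Altogether it has at least three more zeros in $(1,T_3]$ than $\psi(z')$. Thus $\Theta(z)-\Theta(z')>2\pi$, and for some integer $j$
\begin{equation}\label{eq:faces}
\Theta<j\pi\ \text{ on }\Sigma',\qquad\Theta>(j+1)\pi\ \text{ on }\Sigma .
\end{equation}

\emph{The covering.} Suppose that $\Theta(z)\in\pi\mathbb Z$. Then $M_{T_3}=0$, and $|M_{T_3+1}|$ is bounded below by compactness. From then on $M_k$ alternates in sign and grows by a factor of at least $1/\omega$ per step. So for large $n$
\begin{equation}\label{eq:sign}
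(-1)^n\cos\Theta(z)\cdot x_n(z)>1\qquad\text{whenever }\Theta(z)\in\pi\mathbb Z .
\end{equation}
Where $j\pi\le\Theta\le(j+1)\pi$, let $u_n$ be $x_n$ truncated to $[-1,1]$. Put $u_n=(-1)^{n+j}$ where $\Theta\le j\pi$, and $u_n=(-1)^{n+j+1}$ where $\Theta\ge(j+1)\pi$. By \eqref{eq:sign}, $u_n$ is continuous on $N$. By \eqref{eq:faces}, it equals $1$ on one face and $-1$ on the other.

Let $\Psi_n(z,y)=u_n(z)-y$, and let $\Omega_n=(M_n,V_n)$ with $M_n$ truncated to $[-\tau,\tau]$. Lemma~\ref{lem:true} shows that $N\overset{n}{\Longrightarrow}N$ for all large $n$. Lemma~\ref{lem:itin} gives (a).

\emph{Bias correction.} Now $1/h_k=(1-a^k)\bigl(\sqrt{V_k/(1-b^k)}+e\bigr)$. Start capped orbits from $N$ at a late time. As this time tends to infinity, they converge to the autonomous capped orbits, uniformly on $N$ over any fixed number of steps. The inequalities \eqref{eq:faces}, \eqref{eq:sign} and those in the first part of Lemma~\ref{lem:true} are strict and hold on compact sets. So the coverings for finitely many $n$ persist for all starting times beyond some large even $k_0$. By Lemma~\ref{lem:itin} it remains to find initial points whose states at time $k_0$ form a path in $N$ joining its faces.

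Start at $(x_0,0,0)$ at time $0$, with $x_0\ge0$, and cap each $V_k$ at $\tau^2(1-b^k)$. Then $h_k\ge1/\sigma$ for $k\ge1$. Since $M_0=0$, the sequence $M_k$ alternates and $|M_{k+1}|\ge|M_k|/\omega$. Hence $x_{k_0}\ge\omega^{-k_0}x_0$. As $e>0$, $x_{k_0}$ is continuous in $x_0$ and vanishes at $0$. So it maps some interval onto $[x_-,x_+]$, ends to ends.

On this interval \eqref{eq:end} holds with $n=k_0$ and without error terms. It gives $|M_{k_0}|\le\tau_1$ and
\[
\sum_{i<k}x_i^2\le\tau_1^2\omega^{2(k_0-k)}<\tau^2(1-b^k)\qquad(1\le k\le k_0),
\]
provided that $k_0$ is large. So this cap never acts, the orbits stay outside $U$ before time $k_0$, and at time $k_0$ they form the required path.
\end{proof}

\section{Applications of the criterion}\label{sec:app}

\subsection{Case $\beta_1=0.9$: proof of Theorem~\ref{th:default}}
Here $e\le10^{-4}$, $h_-=0.00263\ldots$ and $h_+=3.79736\ldots$. Take
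\[
x_-=0.02,\quad x_+=0.526,\quad\tau=2\cdot10^{-4},\quad L=50,\quad T=\lceil0.3/(1-b)\rceil .
\]
Then $T\ge300$ and $b^T\ge0.739$, and (H0) holds.

\emph{Bounds on all of $N$.} We have $|M_1-x_0|\le1.8\cdot10^{-4}$ and $0\le\sqrt{V_1}+e-x_0\le1.01\cdot10^{-4}$. Therefore
\begin{equation}\label{eq:first}
-1.8\cdot10^{-4}/x_0\le x_1-(x_0-1)\le2.81\cdot10^{-4}/x_0 .
\end{equation}
It follows that $|x_1|,|M_2|\le1$ and $0.49\le V_2\le1$. So $h_2\le1.43$, and $E_2^+\le1.7$ by \eqref{eq:E}. For $2\le k\le T$ we get $V_k\ge0.36$ and $h_k\le1.7$.

As long as $h_k\ge0.1$, we have $\chi_k\le1.001$, and Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:decay}
E_k^+\le0.901^{k-2}E_2^+,\qquad E^-_{k+1}\ge0.899E_k^-,\qquad x_k^2\le3.7E_k^+,\qquad E_k\le3.7E_k^+ .
\end{equation}
Then $V_{k+1}\le1+3.7\cdot1.7/0.099<65$, so $h_{k+1}>0.1$. By induction these bounds hold from time $2$ to time $T$.

In particular $Q\le18\cdot0.901^{T-2}$, which is less than $10^{-7}/T$. The right side of (H1) exceeds $10^{-7}/T$, so (H1) holds. So does the first part of (H2).

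\emph{The face $\Sigma'=\{x=0.526\}$.} From \eqref{eq:first} we obtain, in turn,
\[
\begin{gathered}
-0.4744\le x_1\le-0.4734,\qquad|M_2|\le0.0012,\qquad0.5\le V_2\le0.502,\\
0.471\le|x_2|\le0.477,\qquad E_2\le0.226,\qquad E_2^+\le0.095,\qquad V_3\ge0.72 .
\end{gathered}
\]
So $0.1\le h_k\le1.38$ for $3\le k\le T$. Use Lemma~\ref{lem:virial} with $s=1/4$. Then $c>1.213$, $w\le0$ on $[0.1,1.38]$, $-\Gamma_2\le0.114$ and $\Gamma_T\le0.001$. Summing and using \eqref{eq:decay},
\[
\sum_{k=2}^{T-1}x_k^2\le\frac{3.7\cdot0.095\cdot0.901/0.099+0.115}{1.213}<2.74 .
\]
Also $\sum_{k=2}^{T-1}(b^{-k-1}-1)x_k^2\le0.05$, because $x_k^2\le0.352\cdot0.901^{k-2}$. Therefore
\[
b^{-T-1}V_T=b^{-1}\Bigl(b^{-2}V_2+\sum_{k=2}^{T-1}b^{-k-1}x_k^2\Bigr)\le\frac{0.504+2.74+0.05}{0.999}<3.3 .
\]

\emph{The face $\Sigma=\{x=0.02\}$.} The first four steps are enclosed as follows.
\[
\begin{array}{c|ccc}
k&M_k&V_k&x_k\\\hline
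1&[0.0198,\,0.0202]&[0.0004,\,0.000401]&[-0.989,\,-0.965]\\
2&[-0.972,\,-0.946]&[0.931,\,0.979]&[-0.009,\,0.018]\\
3&[-0.884,\,-0.833]&[0.930,\,0.980]&[0.880,\,0.886]\\
4&[0.084,\,0.137]&[1.70,\,1.77]&\ge0.774
\end{array}
\]
Only $x_2$ and $x_3$ need more than direct substitution. Since $0\le\sqrt{V_2}+e-|x_1|\le0.0004$, the number $y=-h_2M_2=(|x_1|-aM_1)/(\sqrt{V_2}+e)$ lies in $[0.980,0.983]$. Then
\[
x_2=x_1+y,\qquad x_3=(1-h_3)x_2+a(h_3/h_2)y,
\]
where $1\le h_3\le1.04$ and $|h_3/h_2-1|\le0.001$. The table gives $h_4\le0.767$. The last line of \eqref{eq:E} gives $E_4\ge0.66$, so $E_4^-\ge0.86$.

Suppose that $V_{50}<3.3$. For $4\le k\le50$ we then have $V_k\le3.46$ and $h_k-h_-\ge0.53$. By \eqref{eq:decay},
\[
\sum_{k=5}^{50}E_k\ge0.53\cdot0.86\sum_{j=1}^{46}0.899^j>4.02 .
\]
Use Lemma~\ref{lem:virial} with $s=1$. Then $c<2.01$, $w\ge0$ and $-\Gamma_4\ge0.19$. Since $E_{50}^+\le0.012$, we have $x_{50}^2\le0.045$ and $M_{50}^2\le0.091$, so $\Gamma_{50}\ge-0.09$. Hence $\sum_{k=4}^{49}x_k^2>2.04$, and
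\[
V_{50}\ge0.999^{46}(1.70+2.04)>3.5 .
\]
This contradiction shows that $V_{50}\ge3.3$ on $\Sigma$. So (H2) holds, and Theorem~\ref{th:crit} applies. The factor $10^4$ mentioned in the introduction is $(x_-/\tau)^2$.\qed

\subsection{Case of arbitrary $\beta_1$: proof of Theorem~\ref{th:all}}
First consider \eqref{eq:scalar} with $b=1$, $e=0$ and initial state $(x,0,0)$. Then $V_k$ is nondecreasing. Denote its limit by $V^*(x)$.

\begin{lemma}\label{lem:b1}
The function $V^*$ is finite, analytic and nonconstant on an open interval containing $[1,\infty)$. Moreover $V^*(1)^{-1/2}>h_-$.
\end{lemma}

\begin{proof}
Let $x\ge1$. Since $h_{k+1}\le h_k$ and $2M_kM_{k+1}\le M_k^2+M_{k+1}^2$,
\[
x_{k+1}^2+ah_{k+1}M_{k+1}^2\le x_k^2+ah_kM_k^2-h_{k+1}(2-2a-h_{k+1})M_{k+1}^2 .
\]
If $V_k\to\infty$, this gives $\sum h_kM_k^2<\infty$, and hence $\sum h_{k+1}x_k^2<\infty$. That is impossible, because $h_{k+1}x_k^2\ge\sqrt{V_{k+1}}-\sqrt{V_k}$.

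So the orbit tends to $(0,0,V^*)$, and $h_k$ tends to a limit in $(0,1]$. For this limit the linear map of $(x,M)$ has spectral radius less than $1$. The convergence is therefore exponential and uniform on a complex neighbourhood, so $V^*$ is analytic. It is not constant, since $V^*(x)\ge x^2$.

For $x=1$ we have $x_1=0$, $h_1=1$ and $E_1^+=r/(2+r)$. As long as $h_k\ge1-r$, Lemma~\ref{lem:energy} gives $x_k^2\le2a^k$. Then $V_{k+1}\le1+2a^2/(1-a)\le(1-r)^{-2}$. By induction $h_k\ge1-r>h_-$ for all $k$.
\end{proof}

By Lemma~\ref{lem:b1} there are $x_-<x_+<1$ close to $1$ with $V^*(x_-)\ne V^*(x_+)$. We may assume that all $h_k$, for $k\ge1$ and $x\in[x_-,x_+]$, lie in a compact subset of the interior of a closed interval $J\subset(h_-,1+a)$.

Given a small $\delta>0$, choose $L\ge15$ so that $E_L^+<\delta$ and $V^*-V_L<\delta$ on $[x_-,x_+]$. Now take $\tau$ small, $e\le(1-x_+)\tau/2$, and $b<1$ close to $1$. By continuity, orbits from $N$ satisfy $h_k\in J$ for $1\le k\le L$, $E_L^+<2\delta$ and $|V_L-V^*(x_0)|<2\delta$.

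Put $T=\lceil(1-b)^{-1/2}\rceil$. Then $b^T\to1$ as $b\to1$, and (H0) holds. For $b$ close to $1$ we have $a\chi_k\le a':=(1+a)/2$ on $J$. Induction with Lemma~\ref{lem:energy} gives, for $L\le k\le T$,
\[
E_k^+\le2\delta(a')^{k-L},\qquad b^TV_L\le V_k\le V_L+C\delta,\qquad h_k\in J,
\]
with $C$ independent of $\delta$ and $b$. Since $(a')^{T-L}=o(1-b)$, (H1) holds. Condition (H2) holds if $\delta$ is small compared with $|V^*(x_+)-V^*(x_-)|$. Theorem~\ref{th:crit} completes the proof.\qed

\section{Many dimensions}\label{sec:many}

\subsection{An invariant diagonal}
Let $\theta^*$ be a critical point with positive definite Hessian $H$. Choose $s\in\{\pm1\}^d$ maximizing $s^THs$. Flipping one sign shows that $s_i(Hs)_i\ge H_{ii}>0$. Corners of the cube also appear in the period-two orbits of \cite{Loh}.

Adam commutes with changes of sign of the coordinates. So we may assume that $c=H\one$ has positive entries. Substitute
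\[
\theta=\theta^*+Ax,\qquad m=(1-a)Ac\,M,\qquad v=(1-b)A^2c^2\,V .
\]
Then \eqref{eq:adam} becomes
\begin{equation}\label{eq:vector}
M_{k+1}=aM_k+g(x_k),\quad V_{k+1}=bV_k+g(x_k)^2,\quad x_{k+1}=x_k-\frac{M_{k+1}}{\sqrt{V_{k+1}}+e},
\end{equation}
where $g(x)=\nabla f(\theta^*+Ax)/(Ac)$ and $e=\varepsilon/((1-a)\eta c)$.

Let $P=\operatorname{diag}(c)^{-1}H$. It is diagonalizable with positive eigenvalues, and $P\one=\one$. We call \eqref{eq:vector} with $g=P$ and $e=0$ the \emph{model}. As $\eta\to0$ and $\varepsilon/\eta\to0$, we have $e\to0$, and $g\to P$ in $C^1$ on bounded sets.

In the model, the states for which $x,M,V$ are multiples of $\one$ form an invariant \emph{diagonal}. On it the model is \eqref{eq:scalar} with $e=0$. This proves Theorem~\ref{th:many}(a).

\subsection{Passage near the minimizer}
Fix $X\in(x_+,1)$. We prescribe $(M_0,V_0)$ at the start of an orbit and $x_n$ at its end, as in Shilnikov's boundary value problem \cite{Sh}. This gives the fixed point problem
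\begin{equation}\label{eq:bvp}
M_k=(\sqrt{V_k}+e)(x_{k-1}-x_k),\qquad1\le k\le n .
\end{equation}
Here $x_n=y$, and for $0\le k<n$ we put $x_k=g^{-1}(M_{k+1}-aM_k)$ and $V_{k+1}=bV_k+(M_{k+1}-aM_k)^2$. Use the norm $\|M\|=2\sum_{0<k<n}|M_k|+|M_n|$. We allow $n=\infty$, with no end condition.

\begin{lemma}\label{lem:passage}
For every small $\rho>0$ there is $\delta>0$ such that the following holds for systems close to the model. Let $w=(M_0,V_0)\in[-\delta,\delta]^d\times[0,\delta^2]^d$ and $|y|\le X$. Then \eqref{eq:bvp} has a unique solution with $\|M\|\le\rho$, and it is continuous in $(w,y)$. Denote its $x_0$ by $\xi_n(w,y)$, and by $\xi_\infty(w)$ for the model with $n=\infty$.
\begin{enumerate}
\item $|M_k|\le\varpi^k|M_0|+\varpi^{n-k}|M_n|$, where $\varpi=O(\rho)$. For $n=\infty$ the last term is absent.
\item As $n\to\infty$ and the system tends to the model, $\xi_n\to\xi_\infty$ and $(M_n,V_n)\to0$ uniformly.
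\item For the model with $n=\infty$ and $V_0>0$, the solution is analytic in $w$, and its derivative decays exponentially in $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a Lipschitz constant of $g^{-1}$ near $0$, and assume $|e|\le\delta\le\rho/3$. We have $\sum_{k<n}|M_{k+1}-aM_k|\le\delta+\|M\|$. Each coordinate of $\sqrt{V_k}$ is a Euclidean norm, so it is $1$-Lipschitz in $M$ and at most $2\delta+\|M\|$.

On the ball $\|M\|\le\rho$, the right side of \eqref{eq:bvp} thus has norm at most $(3\delta+\rho)(X+10C\rho)$ and Lipschitz constant at most $X+20C\rho$. For small $\rho$, and then small $\delta$, it is a contraction of the ball.

For $0<k<n$ we have $|M_k|\le2C\rho(|M_{k-1}|+2|M_k|+|M_{k+1}|)$. The maximum principle gives (1). It follows that
\[
|\sqrt{V_n}|\le(1+O(\rho))|M_n|+o(1),\qquad|M_n|\le(X+O(\rho))(|\sqrt{V_n}|+|e|).
\]
Since $X<1$, both $M_n$ and $V_n$ tend to $0$. Any termwise limit of solutions solves the model problem with $n=\infty$. Uniqueness now gives (2).

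For (3) use the norm $\sup_k(\sqrt b/2)^{-k}|M_k|$, which is finite by (1). Write
\[
\sqrt{V_k}=b^{k/2}\Bigl(V_0+\sum_{j<k}b^{-1-j}(M_{j+1}-aM_j)^2\Bigr)^{1/2}.
\]
This shows that the right side of \eqref{eq:bvp} is analytic in this norm. Its derivative in $M$ at the solution has norm $O(\rho)$, so the implicit function theorem applies.
\end{proof}

\subsection{An orbit which falls into the minimizer}
Consider the scalar system with $e=0$, with $x_\pm$ and $T$ as in Section~\ref{sec:app}. Let $Z$ be the closed set of those $t\in[x_-,x_+]$ for which the orbit of $(t,0,0)$ satisfies
\[
x_k^2\le(1-b)V_k/2\qquad\text{for all }k\ge T .
\]
Such an orbit coincides with its capped orbit and tends to $0$. Letting $n\to\infty$ in Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:Z}
|M_{T+j}|\le(4j+2)r^j\sqrt Q,\qquad x_k^2\le(1-b)V_k/8\quad(k\ge T).
\end{equation}

Fix a small $\rho$ in Lemma~\ref{lem:passage}. Choose $\ell$ so large that $\sum_{j\ge\ell-T}(4j+2)r^j\sqrt Q<\rho/4$ on $N$. Require also that, on $Z$, the data $(M_\ell,V_\ell)$ are interior to the range of that lemma and $M_\ell^2/V_\ell$ is small. This is possible because $a<b$. For model orbits starting at $(x,0,0)$ with $x$ near $Z\one$, define the analytic map
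\[
\Phi(x)=x_\ell-\xi_\infty(M_\ell,V_\ell).
\]
By uniqueness it preserves the diagonal, so $\Phi(t\one)=\varphi(t)\one$ for a scalar function $\varphi$.

\begin{lemma}\label{lem:Z}
The set $Z$ is finite, and $\varphi$ has an isolated zero with a change of sign at some $t^*\in Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:Z} and uniqueness, $\varphi=0$ on $Z$. Conversely, let $t\in[x_-,x_+]$ be close to $Z$, with $\varphi(t)=0$. The inequality defining $Z$ holds up to time $\ell$ by continuity and \eqref{eq:Z}. It holds afterwards because $|M_k|\le\varpi^{k-\ell}|M_\ell|$ and $V_k\ge b^{k-\ell}V_\ell$. Thus $Z$ is closed and is locally the zero set of an analytic function. By \eqref{eq:faces} and \eqref{eq:sign} it is not the whole interval. Hence it is finite and $\varphi$ has isolated zeros.

For $e=0$, conditions (H0)--(H2) remain true when $\tau$ is decreased. Take $\tau<\rho/8$. The function $t\mapsto u_n(t,0,0)$ runs between $-1$ and $1$. So there is an interval $I_n$ on which $|x_n|\le x_-$, with $x_n=x_-$ at one end and $x_n=-x_-$ at the other. By the last assertion of Lemma~\ref{lem:true}, all accumulation points of the sets $I_n$ lie in $Z$. A subsequence therefore shrinks to a point $t^*\in Z$.

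By Lemmas~\ref{lem:split} and~\ref{lem:true}, the orbits from $I_n$ have $\|M\|\le\rho$ between times $\ell$ and $n$. So $x_\ell=\xi_{n-\ell}(w,x_n)$ with $w=(M_\ell,V_\ell)$.

On the diagonal, $y\mapsto\xi_{n-\ell}(w,y)$ is injective, because the initial state determines $y$. So it is strictly monotone, and by continuity the direction does not depend on $w$. Truncating the infinite solution shows that $\xi_\infty(w)=\xi_{n-\ell}(w,y)$ for some $|y|<x_-$. Hence $\varphi$ has opposite signs at the two ends of $I_n$.
\end{proof}

Linearize the model along the orbit of a point of $Z\one$, in the direction of an eigenvector of $P$ with eigenvalue $p$. This gives the scalar equations
\begin{equation}\label{eq:lin}
\begin{gathered}
\dot M_{k+1}=a\dot M_k+p\dot x_k,\qquad\dot V_{k+1}=b\dot V_k+2px_k\dot x_k,\\
\dot x_{k+1}=\dot x_k-h_{k+1}\dot M_{k+1}+\tfrac12h_{k+1}^3M_{k+1}\dot V_{k+1},
\end{gathered}
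\end{equation}
with $(\dot x_0,\dot M_0,\dot V_0)=(1,0,0)$.

\begin{lemma}\label{lem:p}
There is a countable set $\mathcal E$, independent of $P$, such that $\dot x_k$ is unbounded for every $p>0$ outside $\mathcal E$ and every point of $Z$.
\end{lemma}

\begin{proof}
Fix a point of $Z$. Along its orbit $h_k$ is comparable to $b^{-k/2}$. The sequences $M_k$ and $x_k$ decay faster than any exponential, since $\varpi$ in Lemma~\ref{lem:passage} can be taken arbitrarily small.

Let $p\in\mathbb C\setminus\{0\}$, and divide $(\dot x_k,\dot M_k,\dot V_k)$ by $\Pi_k=\prod_{j=1}^k(-ph_j)$. The matrix of \eqref{eq:lin} becomes the projection $(y,\mu,\nu)\mapsto(y+a\mu/p,0,0)$ plus $O(b^{k/2})$, locally uniformly in $p$. So $D(p)=\lim\dot x_k/\Pi_k$ exists and is holomorphic. If $\dot x_k$ is bounded, then $D(p)=0$. As $Z$ is finite, it suffices to show that $D\not\equiv0$.

Let $p=-q<0$. The numbers $\gamma_k=h_{k+1}^3|M_{k+1}|\sum_j|x_j|$ are summable. If $\dot x_0,\dots,\dot x_k$ are positive, then \eqref{eq:lin} gives
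\[
\dot x_{k+1}\ge(1+qh_{k+1})\dot x_k-q\gamma_k\max_{j\le k}\dot x_j .
\]
For $4q\sum\gamma_k\le1$, induction yields $\dot x_k\ge\frac12\max_{j\le k}\dot x_j>0$ and $\dot x_{k+1}\ge qh_{k+1}\dot x_k$. Hence $D(-q)\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:many}(b)}
Call $H$ \emph{good} if $1$ is a simple eigenvalue of $P$ and no other eigenvalue lies in $\mathcal E$. Almost every $H$ is good. Indeed, there are finitely many choices of signs. For each choice and each $p\ne1$, the polynomial $\det(H-p\operatorname{diag}(H\one))$ does not vanish at $H=I$. For $d\ge2$, a principal minor of order $d-1$ of $H-\operatorname{diag}(H\one)$ does not vanish at $H=I+\one\one^T$. So the remaining matrices lie in countably many algebraic hypersurfaces.

Let $H$ be good, and let $Y$ be the sum of the eigenspaces of $P$ other than $\R\one$. The linearized equations along the diagonal involve only scalars and $P^{\pm1}$. So $D\Phi(t^*\one)$ acts on each eigenspace as a scalar. If this scalar were zero, the solution of \eqref{eq:lin} would decay, by Lemma~\ref{lem:passage}(3). Lemma~\ref{lem:p} thus shows that $D\Phi(t^*\one)$ is invertible on $Y$.

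Write $x=t\one+y$ with $y\in Y$. Near $t^*\one$, the $Y$-component of $\Phi$ has the form $G(t,y)y$ with $G$ invertible. The linear homotopy from $\Phi$ to $(\varphi(t),G(t^*,0)y)$ has no zero there except $t^*\one$. By Lemma~\ref{lem:Z}, $\Phi$ has degree $\pm1$ on a small box $B\subset(x_-/2,X)^d$ around $t^*\one$.

Put $W=[-\tau,\tau]^d\times[0,\tau^2]^d$ and $N=B\times W$. For the system \eqref{eq:vector} define
\[
\Psi_n(z,y)=x_\ell(z)-\xi_{n-\ell}\bigl(M_\ell(z),V_\ell(z),y\bigr),
\]
and let $\Omega_n(z,y)$ be the final value of $(M,V)$ in the corresponding solution of \eqref{eq:bvp}. Take $\tau$ small, then $n_0$ large and the system close to the model. By Lemma~\ref{lem:passage}(2), for all $n\ge n_0$ the map $\Omega_n$ takes values in $W$, and $\Psi_n$ is uniformly close to $\Phi$. So $\Psi_n$ has no zero with $x\in\partial B$, and its degree is $\pm1$.

If $\Psi_n(z,y)=0$, then the orbit of $z$ reaches $(y,\Omega_n(z,y))$ at time $n$. For $1\le k\le\ell$ all entries of $V_k$ exceed $2\tau^2$. For $\ell\le k<n$ we have $|x_k|=O(\rho)<x_-/2$. So the intermediate states avoid a fixed neighbourhood of $N$, and $N\overset{n}{\Longrightarrow}N$ for all $n\ge n_0$. Lemma~\ref{lem:itin} completes the proof.\qed

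\begin{thebibliography}{99}

\bibitem{Bai} Z.~Bai et al.
Adaptive preconditioners trigger loss spikes in Adam. arXiv:2506.04805.

\bibitem{BW} S.~Bock and M.~Wei\ss.
Non-convergence and limit cycles in the Adam optimizer. \emph{ICANN 2019}, 232--243. arXiv:2210.02070.

\bibitem{CBGA} X.~Chen, K.~Balasubramanian, P.~Ghosal and B.~Agrawalla.
From stability to chaos: analyzing gradient descent dynamics in quadratic regression. arXiv:2310.01687.

\bibitem{FY} Y.~Fong and H.~Yang.
Adam at the edge of stability: adaptive feedback, provable oscillation, and gradient reversal. arXiv:2608.20638.

\bibitem{GZ} A.~Gierzkiewicz and P.~Zgliczy\'nski.
From the Sharkovskii theorem to periodic orbits for the R\"ossler system. arXiv:2106.11711.

\bibitem{KB} D.~P.~Kingma and J.~Ba.
Adam: a method for stochastic optimization. \emph{ICLR}, 2015.

\bibitem{KT} L.~Kong and M.~Tao.
Stochasticity of deterministic gradient descent: large learning rate for multiscale objective function. arXiv:2002.06189.

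\bibitem{LM} S.~Liang and G.~Mont\'ufar.
Gradient descent with large step sizes: chaos and fractal convergence region. arXiv:2509.25351.

\bibitem{Loh} K.~Loh, J.~D.~Mireles James, Z.~Xu and M.~Tao.
The dynamics of RMSProp beyond the stability threshold. arXiv:2610.30078.

\bibitem{MWE} C.~Ma, L.~Wu and W.~E.
A qualitative study of the dynamic behavior for adaptive gradient algorithms. arXiv:2009.06125.

\bibitem{Sh} L.~P.~Shilnikov.
On a Poincar\'e--Birkhoff problem. \emph{Math. USSR-Sb.}, 3:353--371, 1967.

\bibitem{Te} G.~Teschl.
\emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}. Amer. Math. Soc., 2000.

\bibitem{Z} P.~Zgliczy\'nski.
Sharkovskii's theorem for multidimensional perturbations of one-dimensional maps. \emph{Ergodic Theory Dynam. Systems}, 19:1655--1684, 1999.

\bibitem{ZG} P.~Zgliczy\'nski and M.~Gidea.
Covering relations for multidimensional dynamical systems. \emph{J. Differential Equations}, 202:32--58, 2004.

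\end{thebibliography}

\end{document}
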